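\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\m}{\mathfrak{m}}
\DeclareMathOperator{\inte}{int}

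\begin{document}

\title[Persistent transitivity without domination]{Persistent transitivity without domination for endomorphisms displaying critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $C^1$-robustly transitive endomorphism with critical points has a dominated splitting, and for this reason spheres of even dimension carry no robustly transitive endomorphism. We show that both statements break down when robustness is understood in the sense of measure. On every sphere of even dimension at least $34$, and on a large class of other manifolds, we construct a smooth map which is a Lebesgue density point of topologically mixing maps in every nondegenerate family through it. The families are not required to preserve a volume, a symmetry or any other structure.
\end{abstract}

\maketitle

\section{Introduction}

In what follows $M$ is a closed connected Riemannian manifold of dimension $d$, and $\End^r(M)$ is the space of its $C^r$ self-maps, or \textit{endomorphisms}, with the $C^r$ topology. A \textit{critical point} is a point where the derivative fails to be invertible. An endomorphism $f$ is \textit{transitive} if it has a dense forward orbit. It is \textit{mixing} if, for any two nonempty open sets $V$ and $V'$, the set $f^k(V)$ meets $V'$ for all large $k$; mixing maps are transitive. It is \textit{robustly transitive} if a whole $C^1$ neighborhood of $f$ consists of transitive maps.

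Lizana, Potrie, Pujals and Ranter proved in \cite{LPPR} that a robustly transitive endomorphism with critical points has a nontrivial dominated splitting. The weak bundle of such a splitting is a proper nonzero subbundle of $TM$, and they deduced that spheres of even dimension carry no robustly transitive endomorphism. They also pointed out that their method is confined to the $C^1$ topology. This leaves a basic question open. In the absence of domination, is transitivity an accident, which a typical smooth perturbation destroys?

The purpose of this paper is to show that it need not be. By a \textit{family} $(g_t)$ we mean a $C^\infty$ map $(t,p)\mapsto g_t(p)\in M$, where $p\in M$ and $t$ ranges over a closed ball centered at the origin of a Euclidean space. Families are given the $C^\infty$ topology.

\begin{thm}\label{thm A}
Let $M$ be orientable, of even dimension $d\geq 34$, and with signature divisible by four. Then there are a null-homotopic map $f\in\End^\infty(M)$ and a continuous linear surjection $\Omega$ from the space of vector fields along $f$ to $\R^2$ with the following property. If $(g_t)$ is a family with $g_0=f$ such that $\Omega\circ\partial_tg_t|_{t=0}$ is onto, then:
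\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $t=0$ is a Lebesgue density point of $\{t: g_t \text{ is mixing}\}$;
\item in every family close enough to $(g_t)$, the parameters of mixing maps have positive Lebesgue measure.
\end{enumerate}
\end{thm}

The signature is zero by convention when $d\equiv 2 \pmod 4$, so in these dimensions all orientable manifolds are covered. The rank condition is open and dense among families through $f$ with at least two parameters. On spheres we obtain the following counterpart of the obstruction in \cite{LPPR}. It is proved in \S\ref{sec:A}.

\begin{corollary}\label{cor}
Let $d\geq 34$ be even. There is a nonempty open set of two-parameter families of endomorphisms of $S^d$ in each of which, for a set of parameters of positive measure, the map is mixing, has critical points and has no nontrivial dominated splitting. In particular, there are real analytic maps with these properties.
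\end{corollary}

We do not decide whether an even-dimensional sphere carries a $C^r$-\emph{open} set of transitive maps for some $r>1$. The bound $34$ comes from counting coordinates, and we have no reason to think it is optimal.

Theorem~\ref{thm A} will be derived from a statement in which no parameters appear. It says that the transitivity of a perturbation of $f$ can be read off from its behavior on a single two-dimensional torus. We write $\T=\R/2\pi\Z$.

\begin{thm}\label{thm B}
Let $M$ be as in Theorem~\ref{thm A} and let $\omega\in\R^2$. There are a null-homotopic map $f\in\End^\infty(M)$, a torus $K\subset M$ and a number $\Lambda>1$ such that:
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item near $K$ there are coordinates $(n,\vartheta,x)\in\R\times\T^2\times\R^{d-3}$ in which $K=\{n=0,\,x=0\}$ and $f(n,\vartheta,x)=(\Lambda n,\vartheta+\omega,0)$;
\item every $g\in\End^2(M)$ which is $C^2$-close to $f$ and maps $K$ to itself by a translation is mixing.
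\end{enumerate}
\end{thm}

\subsection{A brief history of the problem}

That robust transitivity forces some hyperbolicity was discovered by Ma\~n\'e \cite{Mane} for surface diffeomorphisms. It was established in higher dimension by D\'iaz, Pujals and Ures \cite{DPU} and by Bonatti, D\'iaz and Pujals \cite{BDP}. Covering maps are an exception, see \cite{LP}. With critical points the principle holds again, by Lizana and Ranter \cite{LR} on surfaces and by \cite{LPPR} in all dimensions. In the converse direction, recent work of Crovisier and Potrie \cite{CP} gives robust transitivity in partially hyperbolic settings.

Less is known in finer topologies. Iglesias and Portela \cite{IP} found a map which is $C^2$ but not $C^1$ robustly transitive, and Tsujii and Zhang \cite{TZ} treat smooth perturbations of time-one maps of Anosov flows. These examples live on manifolds whose tangent bundle splits. A single transitive map is subject to no obstruction: Dolgopyat and Pesin \cite{DP} built Bernoulli diffeomorphisms on all closed manifolds of dimension at least two. Such constructions use degenerate invariant sets. When they are known to be stable, as are the smooth pseudo-Anosov maps of Gerber and Katok \cite{GK}, it is only under perturbations which keep the degeneracy.

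\subsection{Comments about previous approaches}

Persistence in the sense of measure comes from KAM theory. For chaotic dynamics its main instances are the theorems of Jakobson \cite{Jak} and of Benedicks and Carleson \cite{BC}, which produce attractors. The result closest to ours in its conclusion is due to Rees \cite{Rees}: ergodic rational maps of $S^2$ have positive measure among rational maps. There the perturbations are holomorphic, so the critical set remains finite. These proofs exclude parameters by following a finite, or very thin, set of critical orbits. A typical smooth map has a whole hypersurface of critical points. Viana \cite{Via} controlled such a set with the help of a dominating direction, which is exactly what an even-dimensional sphere cannot have.

We follow no critical orbit. The only parameters that we discard are those discarded by the KAM theorem on $\T^2$.

\subsection{Sketch of the proof of Theorem~\ref{thm A}}

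As in \cite{LPPR}, the danger is that the kernel of $Df^k$ grows until open sets collapse. We prevent this by finding a forward invariant family of tangent $2$-planes on which $Df$ is injective. On a sphere such a family cannot be transverse to a continuous distribution of codimension two. So we use a distribution $\ker\alpha$ which is defined only outside a compact block.

The block contains $K$, and the stable set of $K$ is a hypersurface $\{n=0\}$ across it. Orbits leaving above this hypersurface meet the distribution $\ker dn\cap\ker\eta_+$, and orbits leaving below meet $\ker dn\cap\ker\eta_-$, where $\eta_\pm$ restrict to independent constant forms on $K$. A plane is safe if its intersection with $\ker dn$ is annihilated by neither form. There are two kinds of such lines, according to the sign of $\eta_+\eta_-$. Using both kinds allows the block to absorb the Euler class. A periodic orbit would in general push one kind towards the other. A translation of $K$ keeps them apart forever, and this is the only use of the hypothesis on $g$.

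Outside the block we make $f$ oscillate rapidly, so that it expands these planes and preserves their transversality. Finally we deform its image so that every surface tangent to the family eventually crosses a blender. This gives Theorem~\ref{thm B}. Theorem~\ref{thm A} follows because $K$ is normally hyperbolic, and most perturbations act on its continuation as a translation in suitable coordinates.

\subsubsection{Novelties and borrowed techniques}
The new ingredient is the block, with its two kinds of planes and its index computation. The oscillating maps are built from spirals like those of Nash \cite{Nash} and from the holonomic approximation theorem of Eliashberg and Mishachev \cite{EM}. Surfaces are moved by Gromov's $h$-principle for transverse maps \cite{Gro}, proved by del Pino and Shin \cite{PS} (see also \cite{Bho}). Flow boxes are placed as in Wilson's plug construction \cite{Wil}. Blenders are due to Bonatti and D\'iaz \cite{BD}. The measure estimate follows an argument of Herman \cite{Her77}.

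\subsection{How the paper is organized}
In \S\ref{sec:block} we construct the block and study the planes which cross it. In \S\ref{sec:A} we deduce Theorem~\ref{thm A} and Corollary~\ref{cor} from Theorem~\ref{thm B}. The proof of Theorem~\ref{thm B} occupies \S\ref{sec:B}.

\section{A substitute for domination}\label{sec:block}

In this section $M$ and $\omega$ are as in Theorem~\ref{thm B}. A \textit{plane} is a two-dimensional subspace of a tangent space, and $\m(\cdot)$ is the conorm of a linear map.

\subsection{The block}\label{ss:block}

Let $H=\T^2\times\R^{d-3}$, with coordinates $\vartheta=(\theta,\tau)$ and $x$. The auxiliary functions below do not depend on $\theta$, so we define them on $\bar H=\T\times\R^{d-3}$.

The \textit{main shell} $\T\times S^{d-4}\times[-8,8]\subset\bar H$ is the product of $\T$ with a spherical shell of $\R^{d-3}$. Outside it we take $k_0\geq0$ disjoint coordinate balls, each containing a round \textit{small shell} $S^{d-3}\times[-8,8]$. On every shell, $y\in[-8,8]$ is the last coordinate, increasing outwards. We let $L$ be the restriction to the unit sphere factor of a nondegenerate quadratic form $|x_+|^2-|x_-|^2$ with $\dim x_-=j_0\in\{2,3\}$. The integers $k_0$ and $j_0$ will be chosen in \S\ref{ss:embed}. Applying a compactly supported diffeomorphism of $\R^{d-3}$ before placing the balls, we may assume that
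\begin{equation}\label{eq:rect}
\text{the points } (x_1,x_2,0,\dots,0),\ |x_1|\leq\tfrac34,\ |x_2|\leq7, \text{ lie in the main shell,}
\end{equation}
and that $L=x_1$ and $y=x_2$ at these points. Put $\sigma=1$ on the unbounded component of $\bar H\setminus\{y=0\}$ and $\sigma=-1$ on the bounded ones.

Fix a smooth function $\mu$ which is $0$ on $(-\infty,0]$ and $200$ on $[1,\infty)$, with $\mu'>0$ on $(0,1)$ and $\mu'\geq10$ wherever $1\leq\mu\leq8$. On the shells set $s=\mu(|y|)L$. For $j=0,1,2$ define the following subsets of $H$ and of $\R\times H$:
\begin{gather*}
W_j=\{|s|\leq2+j,\ |y|\leq4+j\},\qquad N_j=[-2-j,2+j]\times W_j .
\end{gather*}
The coordinate on the factor $\R$ is $n$. The \textit{core} is $C=\{|s|<1,\ |y|<2\}\subset H$. It contains $\{y=0\}$, so $\sigma$ is defined outside $C$.

Choose $u:\bar H\to\T$ such that $u-\tau$ is a real function supported in the $k_0$ balls, and such that $u=2\mu(y)L$ near $W_2$ on the small shells. Then $u$ has no critical point in $W_2\cap\{\sigma=1\}$. After a perturbation away from $W_2$, its critical points in $\{\sigma=1\}$ are nondegenerate and finite in number. Put
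\[
\xi_\pm=u\pm\theta,\qquad \eta_\pm=d\xi_\pm .
\]

\begin{definition}
A line tangent to $H$ at a point of $C$ is \textit{good} if neither $\eta_+$ nor $\eta_-$ vanishes on it. At a point of a shell outside $C$, it is good if it is spanned by a vector on which
\begin{equation}\label{eq:cone}
|dy|<\tfrac14\,ds,\qquad ds<\eta_+<3\,ds,\qquad ds<\sigma\eta_-<3\,ds .
\end{equation}
\end{definition}

Since $C$ is open and \eqref{eq:cone} implies the first condition, good lines form an open set.

To define the dynamics we choose three smooth functions.
\begin{itemize}
\item $\psi$ is convex, vanishes on $(-\infty,0]$, and equals $t-\frac12$ for $t\geq1$.
\item $\varphi=\varphi(|y|)$ is nonincreasing, equals $1$ for $|y|\leq2$ and $-\frac1{30}$ for $|y|\geq3$, and satisfies $|\varphi'|\leq2$.
\item $\upsilon=\upsilon(s,|y|)$ vanishes on $\{|s|\leq\frac14,\,|y|\leq\frac54\}$. For $|y|\leq3$ it takes values in $[0,1]$, and it equals $1$ there outside $\{|s|<\frac12,\,|y|<\frac32\}$. For $|y|\geq3$ it is a nondecreasing function of $|y|$ alone, of slope at most $7$, equal to $7$ for $|y|\geq4$.
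\end{itemize}
On the shells let
\[
\hat s=\psi\big(30(s-\varphi)\big)-\psi\big(30(-s-\varphi)\big),\qquad \hat y=\sigma\upsilon .
\]
Both vanish near $\{y=0\}$. With $a_1=(0,1)$ and $a_{-1}=(1,0)$, define $h:W_1\to H$ by
\begin{equation}\label{eq:h}
h=\Big((\theta,u)+\omega+2\hat s\,a_\sigma,\ \big(\hat s/200,\ \hat y,\ 0,\dots,0\big)\Big).
\end{equation}
On $W_1$ we have $|\hat s|<100$. Also $\hat s=0$ on $C$, and $|\hat y|\geq1$ outside $C$. Hence \eqref{eq:rect} gives $s\circ h=\hat s$ and $y\circ h=\hat y$.

\begin{lemma}\label{lem:h}
The map $h$ has the following properties.
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $Dh$ sends good lines to good lines, and on them it preserves the signs of $\eta_+$ and $\eta_-$.
\item Suppose that $|\hat s|\geq\frac12$ or $|\hat y|>1$ at a point, and let $v$ satisfy \eqref{eq:cone} there. Then $ds(Dh\,v)\geq15\,ds(v)$, and on $Dh\,v$ we have
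\[
|dy|\leq\tfrac18\,ds,\qquad \eta_+,\ \sigma\eta_-\in[2\,ds,\tfrac52\,ds],\qquad |\cdot|\leq \mathrm{const}\cdot ds .
\]
\item $h(\overline C)\subset\{s=0,\,|y|\leq1\}\subset C$ and $h^2(\overline C)\subset\{x=0\}$. Near $\{x=0\}$ we have $h(\vartheta,x)=(\vartheta+\omega,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (iii) is read from the definitions. Since $u=\tau$ on the main shell, $h^*\eta_\pm=\eta_\pm$ on $C$, which gives (i) there. Outside $C$ the map preserves $\sigma$, and
\[
h^*\eta_+=\eta_++2\,d\hat s,\qquad h^*(\sigma\eta_-)=\sigma\eta_-+2\,d\hat s .
\]
On a vector satisfying \eqref{eq:cone} we have $|d\varphi|\leq\frac12ds$. Therefore $d\hat s\geq15(\psi_1'+\psi_2')\,ds\geq0$, where $\psi_1',\psi_2'$ are the values of $\psi'$ at the two arguments in the definition of $\hat s$. So the signs of $\eta_\pm$ are preserved, which proves (i) when the image lies in $C$.

Under the hypothesis of (ii), one of the two arguments is at least $1$. This is clear if $|\hat s|\geq\frac12$. If $|\hat y|>1$, then $|y|>3$ and the arguments are $1\pm30s$. Hence $d\hat s\geq15\,ds$. Together with $|d\hat y|\leq7|dy|\leq\frac74ds$, this gives (ii) and the rest of (i).
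\end{proof}

Fix $\Lambda\geq\max\{4,\,2\sup_{W_1}\|Dh\|\}$. The \textit{block map} is
\[
f_N:N_1\to\R\times H,\qquad f_N(n,q)=(\Lambda n,h(q)),
\]
and $K=\{n=0,\,x=0\}$. Thus $f_N$ has the form required in Theorem~\ref{thm B}(a).

\subsection{Placing the block in the manifold}\label{ss:embed}

Write $\R^d=\R^3\times\R^{d-3}$ and $\R^3=\C\times\R$, and let $\zeta$ be the coordinate on $\C$. Identify a rotation invariant neighborhood of a torus of revolution in $\R^3$ with $[-10\Lambda,10\Lambda]\times\T^2$, in such a way that $\theta=\arg\zeta$. This identifies $\cR=[-10\Lambda,10\Lambda]\times H$ with a subset of $\R^d$. We denote by $\R^5$ the subspace $\{x_3=x_4=\dots=0\}$.

A large ball of $\R^d$ will be identified with a ball of $M$, and we set $O=M\setminus\inte N_0$. Choose smooth monotone functions $t_\pm(n)\geq0$ with $t_+^2+t_-^2=1$, $t_-(n)=t_+(-n)$, $t_+=1$ for $n\geq\frac12$, and $t_+'(0)>0$.

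\begin{prop}\label{prop:formal}
For suitable $k_0$ and $j_0$ there are a vector bundle $F$ of rank two over $O$, a surjective bundle map $\alpha:TO\to F$ and a smooth map $\bar f:M\to\R^5$, with image in the ball, such that the following hold.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item Over $\cR\cap O$, the bundle $F$ has frames $(e_0,e_\pm)$ defined for $\pm n>-1$, with $e_-=\sigma e_+$ for $|n|<1$. Near $(N_2\cup f_N(N_1))\cap O$,
\begin{equation}\label{eq:alpha}
\alpha=e_0\,dn+t_+^2(n)\,e_+\eta_++t_-^2(n)\,e_-\eta_- .
\end{equation}
\item $\bar f=f_N$ on $N_1$, and $X=\bar f(O)$ is disjoint from $N_2$. There is an isomorphism $F\cong\bar f^*F$ which preserves $e_0$ and $e_\pm$ over $N_1\cap O$.
\item Near $X$, both $F$ and $\alpha$ are pulled back by the projection to $\R^5$, and $F$ is generated by four sections.
\end{enumerate}
\end{prop}

Let $V$ be the space of linear surjections $\R^d\to\C$. It has the homotopy type of the Stiefel manifold of $2$-frames. So it is $(d-3)$-connected and, since $d$ is even, $\pi_{d-2}(V)=\Z$. A generator is obtained by fixing the real part and letting the imaginary part run over the unit sphere of its orthogonal complement. We shall use the following classical result; see the survey \cite{Tho} and also \cite{AD}. It is not needed when $M$ is a sphere.

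\begin{thm*}[Index of a $2$-field]
A closed connected oriented manifold of even dimension $d>4$ has two vector fields which are independent outside one point. Their index in $\pi_{d-1}(V)=\Z\oplus\Z_2$ is $(\chi,0)$ if $d\equiv2\pmod4$ and $(\chi,\frac12(\chi\pm\mathrm{sign}))$ if $d\equiv0\pmod 4$, where $\chi$ is the Euler characteristic and $\mathrm{sign}$ is the signature.
\end{thm*}

Under our hypotheses $\chi(M)$ is even, and the index of $M$ is $\chi(M)/2$ times the index of $S^d$.

\begin{proof}[Proof of Proposition~\ref{prop:formal}]
\textit{The map.} We first extend $h$ to $H$ by formula \eqref{eq:h}, with these changes, none of which affects $W_1$. We compose $\hat s$ with an increasing function which is the identity on $[-100,100]$ and is bounded by $150$. We then cut it off to zero in $7\leq|y|\leq8$. We set $\hat y=7\sigma$ off the shells. We cut $\omega$ off to zero outside a large compact set. The result has the form $h=(\vartheta+\beta,x')$, where $\beta:H\to\R^2$ has compact support and $x'$ equals $x_*=(0,7,0,\dots,0)$ outside a compact set. Outside $\inte W_0$ we have $|\hat s|\geq29$ or $|\hat y|=7$. So there $h$ avoids $W_2$ and preserves $\sigma$.

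Let $\chi_0(n)$ be a cutoff equal to $1$ for $|n|\leq\frac92$ and to $0$ for $|n|\geq5$. Let $\phi$ be an odd diffeomorphism of $\R$ equal to $\Lambda n$ for $|n|\leq3$ and to $n$ for $|n|\geq9\Lambda$. On $\cR$ put
\[
\bar f=\big(\phi(n),\ \vartheta+\chi_0\beta,\ \chi_0x'+(1-\chi_0)x_*\big),
\]
and elsewhere put $\bar f(p,x)=(p,x_*)$ for $p\in\R^3$. The second component is $x_*$ outside a compact set. We multiply the $\R^3$ component by a compactly supported cutoff which equals $1$ on a ball containing this set and $N_2$. Now $\bar f$ is constant outside a ball, so it extends to $M$, and it maps $O$ outside $N_2$.

\smallskip
\textit{The bundle.} Let $Z=O\cap\{n=0,\,\sigma=-1\}$, a compact hypersurface with boundary in $\partial O$. Over $O\setminus Z$ let $F$ be the trivial bundle $\C$. Over $\cR$ set $e_0=e^{i\theta}$, and $e_\pm=ie^{i\theta}$ for $\pm n\geq0$. Across $Z$ we glue $e_0$ to $e_0$ and $e_+$ to $-e_-$. Then $F$ has the frames in (a). It is trivial off $Z$ and near $Z$, so four sections generate it.

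We have $\bar f^{-1}(Z)\cap O=Z$, and $\bar f$ preserves the sign of $n$ near $Z$. Multiplication by $e^{i\chi_0\beta_1}$, where $\beta_1$ is the $\theta$ component of $\beta$, preserves the frames near $Z$ and over $N_1\cap O$. So it extends across $Z$ to the isomorphism in (b).

\smallskip
\textit{A form with singularities.} Define $\alpha$ on $\cR\cap O$ by \eqref{eq:alpha}, with $\eta_\pm$ replaced by $d\tau+\chi_0\,d(u-\tau)\pm d\theta$. Off $Z$ this is a complex $1$-form. It is \textit{equivariant}: the rotation by an angle $a$ multiplies it by $e^{ia}$. An equivariant form is determined by its values along the half-space $\Pi=\{\zeta\geq0\}$, which has dimension $d-1$. For $|n|\geq5$ our form is pulled back from $\R^3$. The space of surjections $\R^5\to\C$ is simply connected and $\Pi\cap\R^3$ is a half-plane. So the form extends to the complement of $\cR$ as a surjective equivariant form, independent of $x$, involving only the coordinates of $\R^5$, and equal to $d\zeta$ near $\{\zeta=0\}$.

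Let us find where $\alpha$ is not onto. This can only happen for $|n|\leq\frac12$. With $T=t_+^2-t_-^2$, the $e_+$ component of $\alpha$ is $d\theta+T\,du$ where $\sigma=-1$, and it is $du+T\,d\theta$ where $\sigma=1$. Hence the singular points in $\Pi$ are the points with $n=0$, $\sigma=1$ and $du=0$. Each is a nondegenerate zero of this component. Its index in $\pi_{d-2}(V)=\Z$ is the sign of the Hessian of $u$, up to a sign common to all of them.

Consider a small shell. On a level sphere $\{y=y_1\}$ with $y_1>0$ small, the gradient of $u=2\mu(y)L$ has normal and tangential parts which are positive multiples of those of the gradient of the quadratic form. So it has degree $(-1)^{j_0}$. On the boundary of the surrounding ball $u=\tau$ and the degree is zero. The indices of all singular points therefore add up to $\pm(-1)^{j_0}k_0$. This is an arbitrary integer.

\smallskip
\textit{Removing the singularities.} Take a round ball $B$ so large that everything above takes place in its interior. An equivariant surjective form along $\partial B$, equal to $d\zeta$ near $\{\zeta=0\}$, is a map $\Pi\cap\partial B\to V$ which is constant near the boundary of this $(d-2)$-disc. So it has a class in $\pi_{d-2}(V)$. The class of $\alpha$ is zero, because the same formulas with $u=\tau$ and $\sigma=1$ extend it to $B$ without singularities.

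Join the singular points to $\Pi\setminus B$ by disjoint arcs in the interior of $\Pi$ which avoid $N_2$, $Z$ and $\bar f(M)$. This is possible: move first in the direction of $n$, and use general position to avoid $\R^5$. Composing $\alpha|_\Pi$, as a map with values in $\mathrm{Hom}(\R^d,\C)$, with a diffeomorphism supported near the arcs, we push the singular points out of $B$. Now $\alpha$ is onto on $B\cap O$, and its class along $\partial B$ is any prescribed element of $\pi_{d-2}(V)$. Properties (a) and (c) hold, since $u=\tau$ on the main shell.

\smallskip
\textit{Gluing.} Forgetting equivariance defines a map $J:\pi_{d-2}(V)\to\pi_{d-1}(V)$. It is a homomorphism, because two classes can be represented by forms equal to $d\zeta$ outside two disjoint invariant hemispheres of $\partial B$. On $S^d\subset\C\times\R^{d-1}$ the equivariant form $d\zeta$ is singular only along the circle $|\zeta|=1$, which corresponds to a nondegenerate maximum of $|\zeta|$ in the quotient. Viewing the complement of a small invariant ball as $B$, we see that the index of $S^d$ is $\pm J(1)$. The index of $M$ is thus in the image of $J$. We choose $k_0$ and $j_0$ accordingly. Then $\alpha|_{\partial B}$ is homotopic to the boundary value of a surjective complex form on $M\setminus\inte B$, and $\alpha$ extends to $O$.
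\end{proof}

From now on we identify $F_p$ with $F_{\bar f(p)}$ by the isomorphism in (b). Note that $M\setminus N_1$ is connected, as one sees by moving in the direction of $n$.

\subsection{Good planes}\label{ss:good}

We modify $\alpha$ near $X$, to make room for oscillations. Over a neighborhood of $X$ in $\R^5$, choose sections $e_1,\dots,e_4$ of $F$ and $e_1^*,\dots,e_4^*$ of $F^*$ with $\sum_j e_je_j^*=\mathrm{id}$. Extend $e_0$ and $e_\pm$ to sections over this neighborhood by means of cutoffs, without changing $e_0$ on $\bar f(N_1\cap O)$ or $e_\pm$ on the part of this set where $\pm n\geq-\frac12$.

Since $d\geq5+28$, we can group $28$ of the coordinates normal to $\R^5$ into complex coordinates
\[
z=(z_{jl}),\qquad j\in\{0,+,-,1,2,3,4\},\quad l\in\{0,1\}.
\]
We rescale them so that $X\times\{|z|\leq3\}$ lies in a small neighborhood of $X$, disjoint from $N_2$, on which Proposition~\ref{prop:formal}(c) holds. With a cutoff $\chi_1$ supported in this neighborhood and equal to $1$ near $X\times\{|z|\leq3\}$, set
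\begin{equation}\label{eq:hat}
\hat\alpha=\alpha+\chi_1\sum_{j,l}e_j\operatorname{Im}(\bar z_{jl}\,dz_{jl}).
\end{equation}
This form is still onto, because the new terms vanish on vectors parallel to $\R^5$. It equals $\alpha$ on $N_2\cap O$ and at the points of $\R^5$.

\begin{definition}
A plane $P$ based in $N_1$ is \textit{good} if $P\cap\ker dn$ is a good line. A plane based outside $N_1$ is good if $\hat\alpha$ is injective on it. We write $\cG$ for the set of good planes. A \textit{sheet} is an immersed surface whose tangent planes are good.
\end{definition}

Formula \eqref{eq:alpha} shows that $\alpha$ is injective on any plane over $O$ which meets $\ker dn$ in a good line, wherever the formula holds. Indeed, for $|n|\geq\frac12$ only one of $\eta_\pm$ occurs in it. For $|n|<\frac12$ we are outside the core, and by \eqref{eq:cone} the vectors $e_+\eta_+$ and $e_-\eta_-$ are positive multiples of each other on the line. Together with Lemma~\ref{lem:h}(i), this gives:
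\begin{equation}\label{eq:open}
\begin{array}{l}
\cG \text{ is open, and } \hat\alpha \text{ is injective on good planes over } O;\\
Df_N \text{ maps good planes over } N_0 \text{ isomorphically onto good planes.}
\end{array}
\end{equation}

\subsection{Crossing the block}

Call a map \textit{admissible} if it sends $K$ to itself by a translation. The next lemma replaces the cone criterion for domination. Its point is that the bounds do not depend on the time spent in the block.

\begin{lemma}[Passage]\label{lem:passage}
Let $\cP\subset\cG$ be compact. There are a compact set $\cP'\subset\cG$ and a constant $c>0$ such that the following holds for every admissible $g$ which is $C^2$-close to $f_N$ on $N_0$. If $P\in\cP$ is based at $p$, if $T\geq0$, and if $g^t(p)\in N_0$ for $0\leq t<T$, then
\[
\m(Dg^T|_P)\geq c\qquad\text{and}\qquad Dg^T(P)\in\cP' .
\]
\end{lemma}

\begin{proof}
For bounded $T$ this follows from \eqref{eq:open} and compactness. Moreover, the statement can be applied successively to a bounded number of pieces of an orbit. Fix a small $x_0>0$ such that $U=\{|n|\leq2,\,|x|\leq x_0\}$ lies over the core and $f_N=(\Lambda n,\vartheta+\omega,0)$ on $U$. By Lemma~\ref{lem:h}(iii), an orbit segment in $N_0$ consists of a piece outside the core, a bounded number of steps, and a piece in $U$; any of these may be absent. So it is enough to treat segments $p_0,\dots,p_T$ in $N_0$ which lie entirely outside the core, or entirely in $U$.

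For $\delta>0$ call a vector \textit{unstable} if its $H$ component has norm at most $|dn|/\delta$. If $\delta$ is small, every plane of $\cP$ over $N_0$ contains a nonzero unstable vector. By the choice of $\Lambda$, for $g$ close to $f_N$ the derivative preserves unstable vectors and at least doubles their $n$ component.

\smallskip
\textit{Outside the core.} Let $\cP_\delta$ be the compact set of planes over $N_0$, outside the core, which contain a nonzero unstable vector and a vector $v\in\ker dn$ with $ds(v)=1$, $|v|\leq1/\delta$, and satisfying \eqref{eq:cone} with margin $\delta$. For small $\delta$ it contains the planes of $\cP$ under consideration. By Lemma~\ref{lem:h}(ii), when the image point is outside the core or close to its complement, $Df_N$ sends planes of $\cP_\delta$ to planes which satisfy these inequalities strictly. Hence $Dg$ preserves $\cP_\delta$ along the segment.

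A plane of $\cP_\delta$ has a bounded basis $(w,v)$ dual to $(dn,ds)$. We have $|ds(Df_N(aw+bv))|\geq15|b|-A|a|$ for some constant $A$. So $Df_N$ multiplies the norm $|ds|+A|dn|$ on the plane by at least $3$, and $Dg$ multiplies it by at least $2$. This bounds the conorm from below.

\smallskip
\textit{In $U$.} Up to a constant in the $\vartheta$ component, $g-f_N$ is a function which vanishes on $K$ and has $C^2$ norm at most a small $\eps$. Put $p_t=(n_t,\vartheta_t,x_t)$ and $r_t=|n_t|+|x_t|$. Then
\[
|x_{t+1}|\leq\eps r_t,\qquad |n_t|\leq\Lambda^{-1}(|n_{t+1}|+\eps r_t).
\]
Summing over $t$ gives $\sum_t r_t\leq A$. Here and below $A$ denotes constants which do not depend on $T$ or $\eps$.

Let $v_t=Dg^t(v_0)$ have components $(a_t,b_t,c_t)$ in the directions $(n,\vartheta,x)$. The $\vartheta$ derivative of the perturbation vanishes on $K$, so at $p_t$ it is at most $\eps r_t$. Writing $E_t=|a_t|+|c_t|+r_t|b_t|$, we get
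\[
|a_t|\leq\Lambda^{-1}(|a_{t+1}|+\eps E_t),\qquad |b_{t+1}-b_t|\leq\eps E_t,\qquad |c_{t+1}|\leq\eps E_t .
\]
Choose a unit vector $v_0\in P$ with $a_T=0$, and let $S=\sum_{t<T}E_t$. The inequalities give $|b_t|\leq1+\eps S$, and then $S\leq A(1+\eps S)$. Thus $S\leq 2A$ for small $\eps$, and for $T\geq1$ we obtain
\[
|a_0|+|b_T-b_0|+|c_T|\leq A\eps .
\]
In particular $v_0$ is $A\eps$-close to a unit vector of the good line $P\cap\ker dn$. So $|\eta_+(v_0)|$ and $|\eta_-(v_0)|$ are bounded below. Since $\eta_\pm=d\tau\pm d\theta$ on $U$, the same holds for the bounded vector $v_T\in\ker dn$.

The plane $Dg^T(P)$ is spanned by $v_T$ and the image of a unit unstable vector. Both have norm bounded below, and so has the angle between them. This gives both conclusions.
\end{proof}

\subsection{Sheets through the block}

We also need to bring sheets into the block from outside. Let $D^k$ denote the closed unit ball of $\R^k$.

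\begin{lemma}\label{lem:strips}
For every $p\in N_1$ there is a smooth family of sheets $\gamma_t:D^2\to N_2$, $t\in[0,1]$, such that $\gamma_t(\partial D^2)$ avoids $N_1$ for all $t$, the image of $\gamma_0$ avoids $N_1$, and the image of $\gamma_1$ contains $p$.
\end{lemma}

\begin{proof}
Write $p=(n,q)$. We take products of $[-4,4]$ with arcs in $W_2$ which are tangent to good lines and go from $\{s=-4\}$ to $\{s=4\}$, and we round the corners of these rectangles. So we must find a family of such arcs which starts outside $W_1$ and ends at an arc through $q$.

Let $\sigma_0=1$ if $y(q)>0$ and $\sigma_0=-1$ otherwise. In the sphere factor choose a quarter of a great circle through $q$, going from $\{L=-1\}$ to $\{L=1\}$. For a level $y_0$ with $\sigma_0y_0\geq0$, consider the following U-shaped path on the side $\sigma_0y\geq0$. It comes along the end $L=-1$, with $|y|$ decreasing to $|y_0|$. It then follows the quarter circle at level $y_0$. It returns along the end $L=1$, with $|y|$ increasing. Round its corners within $\{|L|>\frac12\}$, and keep only the part where $|s|\leq4$.

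Both terms of $ds=L\,d\mu(|y|)+\mu(|y|)\,dL$ are nonnegative on the path, and we can arrange that $ds>0$ where $y\neq0$. At points where $|s|\geq1$ and $y$ varies we have $1\leq\mu\leq8$, hence $|dy|\leq\frac15ds$. When $\mu(|y_0|)>8$ the path is just a piece of the quarter circle. So the first inequality of \eqref{eq:cone} holds outside the core.

If $\sigma_0=1$, keep $\theta$ constant and arrange that $du=2\,ds$. This is automatic on a small shell, and on the main shell it is achieved by moving $\tau$. If $\sigma_0=-1$, keep $u$ constant, which again is automatic on a small shell. Then move $\theta$ so that $d\theta>0$ everywhere and $d\theta=2\,ds$ outside the core. Because $\theta$ moves, the U-shaped path may pause on $\{y=0\}$, and no rounding is needed there. In both cases the arc is tangent to good lines.

By choosing the level, the rounding and the initial angles, we make the arc pass through $q$. If $|L(q)|=1$ and $y(q)\neq0$, we use one of the two legs for this. Moving the level to $6\sigma_0$ takes the arc out of $W_1$.
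\end{proof}

\section{Proof of Theorem~\ref{thm A}}\label{sec:A}

In this section we assume Theorem~\ref{thm B}. Let
\[
\mathcal D=\{a\in\R^2:\ |e^{i\langle j,a\rangle}-1|\geq\gamma|j|^{-3}\ \text{ for all } j\in\Z^2\setminus\{0\}\},
\]
where $\gamma>0$ is so small that $\mathcal D$ has positive measure. Write $R_a$ for the translation by $a$. We use the normal form theorem of Arnold and Moser; see \cite{Arn,Mos,Zeh} and \cite[Annexe]{Her79}.

\begin{thm*}[KAM]
There are $r\in\mathbb N$ and $A,\eps_0>0$ with the following property. If $a\in\mathcal D$ and $G$ is a $C^r$ diffeomorphism of $\T^2$ with $\|G-R_a\|_{C^r}\leq\eps_0$, then $G=R_c\circ\Theta\circ R_a\circ\Theta^{-1}$ for some $c\in\R^2$ and some diffeomorphism $\Theta$ with $|c|+\|\Theta-\mathrm{id}\|_{C^2}\leq A\|G-R_a\|_{C^r}$.
\end{thm*}

Let $\omega\in\mathcal D$ be a density point of $\mathcal D$, and let $f$ be given by Theorem~\ref{thm B}. For a vector field along $f$, let $\Omega$ be the mean over $K$ of its $\vartheta$ component. Let $(g_t)$ be as in Theorem~\ref{thm A}. After a linear change of parameters we may write $t=(t',t'')$, where $t'\in\R^2$ is the image of $t$ under $\Omega\circ\partial_tg_t|_{t=0}$.

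The torus $K$ is normally hyperbolic of every order. For small $t$ it therefore continues to a $g_t$-invariant torus $K_t$, the graph of a function of $\vartheta$ which is $C^{r+2}$ jointly in $(t,\vartheta)$ and depends continuously on the family. See \cite{HPS}, and \cite{Ber} for noninvertible maps; the parameter is treated as a central variable. Let $G_t$ be the map induced on $\T^2$. Then $G_0=R_\omega$, and $\partial_tG_t|_{t=0}$ is the $\vartheta$ component of $\partial_tg_t|_{t=0}$ on $K$.

Since $\omega$ is Diophantine, this smooth function is cohomologous to its mean. After conjugating $G_t$ by a map of the form $\mathrm{id}+\sum_jt_jv_j$, we get
\begin{equation}\label{eq:Gt}
G_t=R_{\omega+t'}+e_t,\qquad \|e_t\|_{C^r}=O(\delta^2),\qquad \|\partial_te_t\|_{C^0}=O(\delta)
\end{equation}
for $|t'|\leq2\delta$ and $|t''|\leq\delta$.

Fix a small $\delta$ and fix $t''$. For $a\in\mathcal D$ with $|a-\omega|\leq\delta$, the KAM theorem gives $c=c(t',a)$ such that $G_t-c$ is conjugate to $R_a$ by a map $\Theta$ which is $O(\delta)$-close to the identity in $C^2$. As $a$ is the rotation vector of $G_t-c$,
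\begin{equation}\label{eq:near}
|t'-c-(a-\omega)|=O(\delta^2).
\end{equation}

Take two such triples $(t_i',a_i,c_i)$, and work with lifts to $\R^2$. In the coordinate $\Theta_1^{-1}$ the map $G_{t_1}-c_1$ moves each point by $a_1$. So the map $G_{t_2}-c_2$ moves each point by $a_1+(t_2'-t_1')-(c_2-c_1)$, with an error $O(\delta)(|t_2'-t_1'|+|c_2-c_1|)$. Averaging along an orbit gives
\begin{equation}\label{eq:lip}
\big|(a_2-a_1)-(t_2'-t_1')+(c_2-c_1)\big|\leq O(\delta)\big(|t_2'-t_1'|+|c_2-c_1|\big).
\end{equation}

For fixed $a$, the estimates \eqref{eq:near} and \eqref{eq:lip} show that $t'\mapsto t'-c(t',a)$ is a contraction of the disc $\{|t'|\leq2\delta\}$. At its fixed point $t'(a)$ we have $c=0$. By the same estimates, $t'(a)=a-\omega+O(\delta^2)$, and $a\mapsto t'(a)$ is bi-Lipschitz with constant $1+O(\delta)$. Since $\omega$ is a density point of $\mathcal D$, the points $t'(a)$ fill a proportion of the disc $\{|t'|\leq\delta\}$ which tends to $1$ as $\delta\to0$, uniformly in $t''$.

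At each of these parameters, $g_t|_{K_t}$ is conjugate to a translation by a parametrization of $K_t$ which is $O(\delta)$-close in $C^2$ to the inclusion of $K$. Extend this parametrization to a diffeomorphism of $M$ which is $C^2$-close to the identity. It conjugates $g_t$ to an admissible map $C^2$-close to $f$. By Theorem~\ref{thm B}, $g_t$ is mixing. The parameters of mixing maps form a Borel set, so Fubini's theorem gives (a).

For (b), fix a small $\delta$. Every family close enough to $(g_t)$ also satisfies \eqref{eq:Gt} for this $\delta$, and the same argument applies. \qed

\subsection{Proof of Corollary~\ref{cor}}

Apply Theorem~\ref{thm A}(b) to $S^d$ and a two-parameter family. The maps which occur are null-homotopic. So they are not coverings, and they have critical points. A nontrivial dominated splitting would give a proper nonzero subbundle of $TS^d$. No such subbundle exists, because the Euler class of $TS^d$ is nonzero and $S^d$ has no cohomology in intermediate degrees; see \cite[\S3]{LPPR}. Finally, real analytic families are dense. \qed

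\section{Proof of Theorem~\ref{thm B}}\label{sec:B}

The map $f$ will equal $f_N$ on $N_0$. We build it in three stages $f_1$, $f_2$, $f$. The last two choices are an accuracy $\eps>0$ and then a frequency $\lambda=2^m$. Everything else is chosen before them.

A \textit{thick disc} is a smooth map $\Delta:D^2\times D^{d-2}\to M$ which is an embedding on $\frac12D^2\times D^{d-2}$, and whose \textit{slices} $\Delta(\cdot,w)$ are immersions which all agree near $\partial D^2$. Its \textit{heart} is the image of the interior of $\frac14D^2\times\frac12D^{d-2}$. Any embedded disc is the central slice of a thick disc whose slices are as $C^1$-close to it as we wish.

By Lemma~\ref{lem:strips} and compactness, there are finitely many families $(\gamma_t)$ as in that lemma, and for each of them a thick disc with central slice contained in $\gamma_1$, such that all slices are sheets and the hearts cover $N_1$. Let $\cP\subset\cG$ be a compact neighborhood of the set of planes tangent to these sheets $\gamma_t$ and to these slices. Let $\cP'\supset\cP$ be given by Lemma~\ref{lem:passage}.

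\subsection{Fast oscillations}

\begin{lemma}\label{lem:hol}
Let $\beta$ be a $1$-form on $M$ and let $\eps>0$. There are smooth real functions $\varrho_0,\varrho_1,\xi_0,\xi_1$ such that $\varrho_0^2+\varrho_1^2=1$ and $|d\xi_l-\beta|<\eps$ on the support of $\varrho_l$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the $(d-1)$-skeleton of a fine triangulation. We apply the holonomic approximation theorem \cite[Theorem 3.1.1]{EM} to the $1$-jet $(0,\beta)$. It gives a diffeomorphism arbitrarily $C^0$-close to the identity, taking $\Sigma$ to a set $\Sigma'$, and a function $\xi_0$ with $|d\xi_0-\beta|<\eps$ near $\Sigma'$. The components of $M\setminus\Sigma'$ are small. So on each of them $\beta$ is $\eps$-close to the differential of a function $\xi_1$ which is linear in local coordinates. Choose the $\varrho_l$ subordinate to these two open sets, and cut each $\xi_l$ off outside the support of $\varrho_l$.
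\end{proof}

Let $\alpha':TO\to F$ be a smooth form close to $\hat\alpha$, to be fixed shortly. For $j=1,\dots,4$, apply Lemma~\ref{lem:hol} to an extension to $M$ of the form $(e_j^*\circ\bar f)(\alpha')$. This gives functions $\varrho_{jl}$ and $\xi_{jl}$.

Fix a smooth function $b\geq0$ on $M$ which vanishes near $N_0$ and satisfies $b\geq3$ outside $N_1$. Choose functions $\rho_0,\dots,\rho_m,\rho_\infty$ of $b$, whose squares add up to $1$, as follows. We start with $\rho_0=1$ at $b=0$. We pass from $\rho_{k-1}$ to $\rho_k$ within $1-2^{1-k}<b<1-2^{-k}$, and from $\rho_m$ to $\rho_\infty$ within $1<b<2$. Only consecutive functions have overlapping supports. We may assume $|d\rho_k|\leq A2^k$ and $|d\rho_\infty|\leq A$, with $A$ independent of $m$.

Put $\xi_0=n$ and $t_0=1$, and recall $\xi_\pm$ and $t_\pm$ from \S\ref{sec:block}. Define $f_1=(\bar f,z)$, where
\begin{align*}
z_{jl}&=t_j(\Lambda n)\sum_{\substack{1\leq k\leq m\\ k\equiv l \bmod 2}}\rho_k\,e^{i2^k\xi_j}, && j\in\{0,+,-\},\\
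z_{jl}&=\rho_\infty\,\varrho_{jl}\,e^{i\lambda\xi_{jl}}, && j\in\{1,2,3,4\}.
\end{align*}
The functions in the first line are supported in $N_1$, and at each point at most one term of the sum is nonzero. The map $f_1$ is smooth, equals $f_N$ on $N_0$, and sends $O$ into $X\times\{|z|\leq3\}$, which is disjoint from $N_2$.

\begin{lemma}\label{lem:collar}
There is $c_1>0$ such that the following holds whenever $\alpha'$ is close enough to $\hat\alpha$, $\eps$ is small, and $\lambda$ is large in terms of $\alpha'$ and $\eps$. For every vector $v$ in a plane of $\cP'$ based in $N_1\cap O$,
\[
|Df_1v|\geq c_1|v|\qquad\text{and}\qquad|\hat\alpha(Df_1v)|\geq c_1|Df_1v| .
\]
\end{lemma}

\begin{proof}
Let $\alpha_\Lambda$ be the form \eqref{eq:alpha} with $t_\pm(\Lambda n)$ in place of $t_\pm(n)$. By \eqref{eq:hat},
\[
f_1^*\hat\alpha=\bar f^*\alpha+\Big(\sum_{k=1}^m2^k\rho_k^2\Big)\alpha_\Lambda+\lambda\rho_\infty^2\big(\alpha'+O(\eps)\big).
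\]
Let $\nu=1+\sum_{k=1}^m2^k\rho_k^2+\lambda\rho_\infty^2$ be the sum of the three coefficients.

The $e_0$ components of $\bar f^*\alpha$, $\alpha_\Lambda$ and $\alpha$ are positive multiples of $dn$. On a good line, the three forms take nonzero values which are positive multiples of each other. This follows from Lemma~\ref{lem:h}(i) and the argument which precedes \eqref{eq:open}. So all their convex combinations are injective on good planes, uniformly on the compact set $\cP'$. Since $\hat\alpha=\alpha$ on $N_1\cap O$, we get $|f_1^*\hat\alpha(v)|\geq c\,\nu|v|$ for a constant $c>0$.

On the support of $\rho_k$ we have $\nu\geq2^{k-1}$, and on the support of $\rho_\infty$ we have $\nu\geq\lambda$. Therefore $\|Df_1\|\leq A\nu$ as soon as $\lambda$ exceeds the derivatives of the $\varrho_{jl}$. The constants $c$ and $A$ do not depend on $\alpha'$, $\eps$ or $\lambda$. Both inequalities follow.
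\end{proof}

On $\{b\geq2\}$ the map $f_1$ takes values in the compact set
\[
Y=\big\{(p,z):\ p\in X,\ \ z_{0l}=z_{\pm l}=0,\ \ |z_{j0}|^2+|z_{j1}|^2=1 \text{ for } j=1,\dots,4\big\}.
\]
Replacing $X$ by a small open neighborhood in $\R^5$ gives a manifold $\tilde Y\supset Y$. A vector $a\in F_p$ acts on the fiber of $\tilde Y$ over $p$ by $z_{jl}\mapsto e^{ie_j^*(a)}z_{jl}$. Write $a^\sharp$ for the generating vector field. Then $\hat\alpha(a^\sharp)=a$. So the orbits form a two-dimensional foliation of $\tilde Y$ by sheets, which we call \textit{leaves}. For unit vectors $v$ based in $\{b\geq2\}$ and for large $\lambda$,
\begin{equation}\label{eq:fast}
\lambda^{-1}Df_1v=\alpha'(v)^\sharp+O(\eps).
\end{equation}

We now fix $\alpha'$. We take it close enough to $\hat\alpha$ for Lemma~\ref{lem:collar}, and so close that it is injective on the planes of $\cP'$ over $O$, on all planes on which $\m(\hat\alpha)\geq c_1$, and on the tangent planes of the leaves. We also require that $E'=\ker\alpha'$ be real analytic and bracket generating on $M\setminus N_1$. This is possible. The $1$-jets of distributions whose bracket $\bigwedge^2E'\to TM/E'$ is not onto have codimension $\binom{d-2}{2}-1>d$, so a generic distribution avoids them. A $C^1$-close analytic approximation avoids them too.

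\subsection{Deforming the leaves}

Add finitely many thick discs, with slices contained in $M\setminus N_1$ and transverse to $E'$, so that the hearts of all our thick discs cover $M$. Choose $p_0\notin N_2$, and a chart $(a,w)\in\R^2\times\R^{d-2}$ centered at $p_0$ in which $E'(p_0)=\{a=0\}$. For small $r_0>0$ there is a thick disc $\Delta_0$ of the same kind with $\Delta_0(a,w)=r_0(a,w)$ for $|a|\leq\frac12$. Choose points $w_1,\dots,w_{J_0}$ of $D^{d-2}$ such that the balls of radius $\frac13$ around them cover $D^{d-2}$. We list the thick discs as $\Delta_1,\dots,\Delta_J$, where the first $J_0$ entries are copies of $\Delta_0$ and the hearts of the others cover $M$.

\begin{thm*}[{\cite[Theorem 3]{PS}}]
Maps transverse to a real analytic bracket generating distribution satisfy the parametric $h$-principle, relative both to the parameter and to the domain.
\end{thm*}

We use it in the following form. Let $S\subset\inte D^2$ be a disc, and let $\gamma:D^2\setminus\inte S\to M\setminus N_1$ be transverse to $E'$. Then any homotopy of the germ of $\gamma$ along $\partial S$, through transverse maps to $M\setminus N_1$, extends to such a homotopy of $\gamma$ which is constant near $\partial D^2$. Indeed, the homotopy extends formally by the homotopy extension property, and the theorem makes the extension holonomic.

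\begin{lemma}\label{lem:Psi}
There are a smooth homotopy $\Psi_t:\tilde Y\to M$, starting at the inclusion, and finitely many flow boxes $D^2\times Q_i\subset\tilde Y$ such that:
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item every leaf of $Y$ contains a plaque $D^2\times\{q\}$ with $q\in\inte Q_i$ for some $i$;
\item $\Psi_t$ immerses the leaves, and each of the resulting planes either is tangent to one of the chosen sheets $\gamma_{t'}$, or is transverse to $E'$ and based in a fixed compact subset of $M\setminus N_1$;
\item $\Psi_t$ is the inclusion near $\partial D^2\times Q_i$;
\item for each $i$ there are disjoint discs $S_{ij}\subset\inte D^2$ and diffeomorphisms $\pi_{ij}:S_{ij}\to D^2$, $1\leq j\leq J$, such that $\Psi_1(a,q)=\Delta_j(\pi_{ij}(a),0)$ on $S_{ij}\times Q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we find finitely many disjoint compact transversals whose interiors meet every leaf of $Y$. Cover $Y$ by finitely many foliation charts and treat them in turn. A plaque of the current chart meets the previous transversals in a finite set, so it is crossed by a small transversal $\{a\}\times Q$ which avoids them. Finitely many of these serve all plaques of the chart, and we may take their coordinates $a$ distinct.

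Thicken the transversals to disjoint flow boxes. We can make the boxes as thin as we like in the transverse direction, while keeping a lower bound on the size of the plaques. To do so, cover each transversal by the interiors of small cubes, divide the cubes into a bounded number of classes within which the tripled cubes are disjoint, and place different classes over disjoint subdiscs of the plaque. We obtain disjoint boxes $D^2\times3Q_i$ satisfying (i), with $Q_i$ centered at $0$.

In each box apply the homotopy $(a,q)\mapsto(a,(1-t\chi_2(a)\chi_3(q))q)$. Here the cutoffs $\chi_2$ and $\chi_3$ are compactly supported in the interiors and equal $1$ on $\frac12D^2$ and on $2Q_i$. If the boxes are thin, the plaques remain transverse to $E'$. At the end, all plaques over $2Q_i$ agree on $\frac12D^2$ with the central one, which we call $\gamma$.

Choose disjoint discs $S_{ij}$ in the interior of $\frac12D^2$. Any two discs in the connected manifold $M\setminus N_1$ which are transverse to $E'$ are homotopic through such discs, up to a reflection of the domain: shrink the first, carry it along a path, and expand it. So $\gamma|_{S_{ij}}$ can be deformed to the central slice of $\Delta_j$, if $\Delta_j$ is one of the thick discs added in this subsection. If $\Delta_j$ comes from a family $(\gamma_t)$, we deform $\gamma|_{S_{ij}}$ to $\gamma_0$ and then follow that family. In both cases the boundary of the moving disc stays outside $N_1$, and the disc is transverse to $E'$ near its boundary. By the $h$-principle the deformation extends to a slightly larger disc, relative to the boundary of the latter. In the second case we finally replace $S_{ij}$ by the subdisc which parametrizes the central slice.

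This gives a homotopy of $\gamma|_{\frac12D^2}$ relative to the boundary. We run it on the plaque over $q$ up to a time which depends smoothly on $q$, equals $1$ on $Q_i$, and vanishes near $\partial(2Q_i)$. The concatenation of the two homotopies is $\Psi_t$.
\end{proof}

Let $\cS$ be the compact set of planes tangent to the $\Psi_t$-images of the leaves of $Y$, or to the slices of the $\Delta_j$. Let $\cK$ be a compact set of planes over $O$ on which $\alpha'$ is injective. We take it so large that its interior contains the planes of $\cS\cup\cP'$ over $O$ and all planes on which $\m(\hat\alpha)\geq c_1$. By the choice of $\cP$ and Lemma~\ref{lem:Psi}(ii),
\begin{equation}\label{eq:nearS}
\text{a plane close to } \cS \text{ lies in } \cP \text{ if it is based in } N_1, \text{ and in } \cK \text{ otherwise.}
\end{equation}

Let $\kappa:M\to[0,1]$ be smooth, equal to $0$ near $N_1$ and to $1$ outside $N_2$. Define $f_2(p)=\Psi_{\kappa(p)}(f_1(p))$ on $\{b\geq2\}$, and $f_2=f_1$ elsewhere. By \eqref{eq:fast}, if $\eps$ is small and $\lambda$ is large, then over $\{b\geq2\}$ the derivative $Df_2$ expands the planes of $\cK$ by a factor of order $\lambda$ and sends them as close to $\cS$ as we wish.

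\subsection{The blender}

Rescale the chart at $p_0$ by $\lambda$, so that $(a,w)$ now denotes the point with old coordinates $(a,w)/\lambda$. Let $R_0$ and $R$ be large constants. By \eqref{eq:fast}, on $\{|a|\leq R_0,\,|w|\leq4R\}$ the map $f_1$ is $C^1$-close to a map which does not depend on $w$ and parametrizes a leaf of $Y$ by the affine action. The closeness is as good as we wish once $\eps$ is small and $\lambda$ is large.

By Lemma~\ref{lem:Psi}(i) and compactness, we can fix $R_0$ so that, whichever leaf occurs, the part $|a|<R_0-1$ covers a plaque $D^2\times\{q\}$ with $q$ in a fixed compact subset of some $\inte Q_i$. So there is a box
\[
B\subset\{|a|<R_0,\ |w|\leq4R\}
\]
which $f_1$ maps into $D^2\times Q_i$, and on which the plaque coordinate of $f_1$, together with $w$, is a diffeomorphism onto $D^2\times\{|w|\leq4R\}$. Let $B_j\subset B$ correspond to $S_{ij}$. Let $\pi_j:B_j\to D^2$ be the plaque coordinate followed by $\pi_{ij}$. The fibers of $\pi_j$ are nearly parallel to the $w$ direction, and $f_2=\Delta_j(\pi_j,0)$ on $B_j$.

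We define $f=\Delta_j(\pi_j,\kappa_j(w))$ on $B_j$, and $f=f_2$ elsewhere. The maps $\kappa_j:\R^{d-2}\to D^{d-2}$ are smooth, are supported in $\{|w|<4R\}$, have derivative $O(1/R)$, and satisfy
\begin{align*}
\kappa_j(w)&=\frac{w/2+Rw_j}{\lambda r_0}\quad\text{for } |w|\leq3R, && j\leq J_0,\\
\kappa_j(w)&=w/R\quad\text{for } |w|\leq\tfrac34R, && j>J_0 .
\end{align*}
On the planes of $\cK$, the conorm of $D\pi_j$ in the rescaled chart is bounded below independently of $R$, $\eps$ and $\lambda$. So we may fix $R$ large, then $\eps$ small, and then $\lambda$ large, in such a way that
\begin{equation}\label{eq:Df}
\begin{array}{l}
\text{over } \{b\geq2\},\ Df \text{ sends the planes of } \cK \text{ into the neighborhood}\\
\text{of } \cS \text{ in \eqref{eq:nearS}, and expands them by a factor of order } \lambda .
\end{array}
\end{equation}
A few more conditions of the form ``$\eps$ small, $\lambda$ large'' appear below. The map $f$ is smooth and equals $f_N$ on $N_0$. It is homotopic to $f_1$, whose image lies in a ball. So $f$ is null-homotopic and satisfies Theorem~\ref{thm B}(a).

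Let $B_0=\{|a|\leq R_0,\,|w|\leq R\}$. A \textit{flat graph} is the graph $w=\varphi_0(a)$ of a $C^1$ function on $\{|a|\leq R_0\}$ whose derivative is at most $\min\{1,R/(20R_0)\}$.

\begin{lemma}\label{lem:blender}
Let $g$ be $C^1$-close to $f$, let $\Gamma$ be a flat graph contained in $\{|w|\leq R/2\}$, and let $V'\subset M$ be open and nonempty. Then $g^k(\Gamma)$ meets $V'$ for all large $k$.
\end{lemma}

\begin{proof}
For $j>J_0$, the map $f$ embeds $\{|\pi_j|\leq\frac12,\,|w|\leq\frac34R\}$ onto a neighborhood of the closure of the heart of $\Delta_j$. Hence $g(B_0)=M$. It is therefore enough to show that the distance from any $q\in B_0$ to $g^k(\Gamma)$ tends to zero.

For $j\leq J_0$, on $\{|\pi_j|\leq\frac12,\,|w|\leq3R\}$ we have, in the rescaled chart,
\[
f(a,w)=\big(\lambda r_0\,\pi_j(a,w),\ w/2+Rw_j\big).
\]
For large $\lambda$, every point of $B_0$ has a preimage under one of these branches with $|\pi_j|\leq\frac14$ and $|w|\leq\frac23R$. So $q$ has a backward $g$-orbit $(q_{-k})$ in $B_0$ which follows these branches.

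Consider a flat graph at vertical distance at most $\frac32R$ from $q_{-k}$. It lies in $\{|w|<3R\}$. The branch expands it by a factor of order $\lambda$, so its image contains a flat graph. The level sets of the first component of the branch are nearly vertical, and along them the second component contracts by a factor close to $\frac12$. So the vertical distance from the new graph to $q_{-k+1}$ is at most $\frac23$ of the previous one. Starting with $\Gamma$ and $q_{-k}$, we find that $g^k(\Gamma)$ passes within $\frac32R\,(\frac23)^k$ of $q$.
\end{proof}

\subsection{Proof of the mixing property}

From now on $g$ is admissible and $C^2$-close to $f$. Let $\cQ$ consist of the planes of $\cK$ based outside $N_1$, together with all planes $Dg^T(P)$ with $P\in\cP$ and $T\geq0$ as in Lemma~\ref{lem:passage}. The planes of the second kind belong to $\cP'$. In particular, all planes of $\cQ$ over $O$ belong to $\cK$.

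\begin{lemma}[Invariance and expansion]\label{lem:inv}
The family $\cQ$ is forward invariant under $Dg$. There is $c_2>0$, independent of $\eps$ and $\lambda$, such that for every $P\in\cQ$ based at $p$ and every $k\geq0$,
\begin{equation}\label{eq:growth}
\m(Dg^k|_P)\geq c_2\,2^{\#\{0\leq t<k\,:\ g^t(p)\notin N_0\}} .
\end{equation}
\end{lemma}

\begin{proof}
Over $N_0$, invariance holds by definition. Over $N_1\setminus N_0$, Lemma~\ref{lem:collar} shows that the image lies in $\cK$ and is based outside $N_2$. Outside $N_1$ we use \eqref{eq:Df} and \eqref{eq:nearS}. The last two statements persist under $C^1$-small perturbations, by compactness.

By Lemma~\ref{lem:passage} applied to $\cP'$, and by Lemma~\ref{lem:collar}, there is $c\in(0,1)$, independent of $\eps$ and $\lambda$, which bounds from below the conorm along any stay in $N_0$ and at any step in $N_1\setminus N_0$. A stay in $N_1$ consists of at most one of each. For large $\lambda$, a step outside $N_1$ has conorm at least $4/c^2$. If the segment has $j$ steps outside $N_1$, its conorm is thus at least $c^24^j$, while it has at most $2j+1$ steps outside $N_0$. So we can take $c_2=c^2/2$.
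\end{proof}

We say that an immersed surface \textit{contains a disc of radius} $\rho$ if it has a compact closed ball of radius $\rho$, for the induced metric, in its interior.

\begin{lemma}\label{lem:large}
There is $\rho_1>0$, independent of $\eps$ and $\lambda$, with the following property. For every nonempty open set $V$, some $g^k(V)$ contains a disc of radius $\rho_1$ which is tangent to $\cQ$ and lies in $\{b>2\}$.
\end{lemma}

\begin{proof}
The hearts cover $M$, so $V$ contains an open piece $S$ of a slice, and $S$ is tangent to $\cQ$. By Lemma~\ref{lem:inv}, all the maps $g^k|_S$ are immersions tangent to $\cQ$.

For each $k$, the points of $S$ whose orbit stays in $N_0$ from time $k$ on form a closed set. This set has empty interior in $S$. Otherwise its $k$th image would contain an arc tangent to unstable vectors, in the sense of the proof of Lemma~\ref{lem:passage}, and the variation of $n$ along the iterates of this arc would be unbounded. By Baire's theorem, some $p\in S$ has infinitely many iterates outside $N_0$, and hence infinitely many outside $N_1$.

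Let $\rho$ be the distance from $M\setminus N_1$ to $\{b\leq2\}$, and put $\rho_1=c_2\rho/2$. Take a large $k$ with $g^k(p)\notin N_1$. Consider a path in $S$ which starts at $p$ and whose $k$th image has length at most $\rho_1$. By \eqref{eq:growth}, all its earlier images have length less than $\rho$. So they avoid $N_0$ at each time $t$ with $g^t(p)\notin N_1$. By \eqref{eq:growth} again, the length of the path itself is bounded by a quantity which tends to zero with $k$. For large $k$ all such paths therefore stay in a compact part of $S$. The ball of radius $\rho_1$ about $g^k(p)$ is the required disc.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm B}]
We first record a property of $f_1$. Fix a radius $\rho'>0$, and let $\eps$ be small and $\lambda$ large in terms of it. Let $S$ be a disc of radius $\rho'$ which is tangent to $\cK$ and lies in $\{b>2\}$. Near its center, $S$ is a graph with bounded slope in a chart. As $B$ has diameter $O(1/\lambda)$, there is a subdisc of $S$, of radius independent of $\lambda$, which avoids $B$. By \eqref{eq:fast}, $f_1$ maps this subdisc to a surface in $Y$ which contains a disc of radius of order $\lambda$ and whose tangent planes are $O(\eps)$-close to the leaves. By Lemma~\ref{lem:Psi}(i) and compactness, it follows that
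\begin{equation}\label{eq:cross}
f_1 \text{ maps some subdisc of } S\setminus B \text{ onto a graph over } D^2 \text{ in a box } D^2\times Q_i .
\end{equation}

Let $V$ and $V'$ be nonempty open sets. Apply \eqref{eq:cross} to the disc given by Lemma~\ref{lem:large}. By Lemma~\ref{lem:Psi}(iii), $f=f_1$ on the part of the subdisc which is mapped near $\partial D^2\times Q_i$. So the next image under $g$ contains a disc which is tangent to $\cQ$, lies outside $N_2$, and has a radius $\rho_2$ independent of $\eps$ and $\lambda$.

Apply \eqref{eq:cross} to this second disc. On it $\kappa=1$. By Lemma~\ref{lem:Psi}(iv), $f$ maps a part of it diffeomorphically onto the central slice of $\Delta_0$. In the rescaled chart, this slice contains a neighborhood in $\{w=0\}$ of $\{|a|\leq R_0,\,w=0\}$.

Only the two radii $\rho_1$ and $\rho_2$ were used, and both were determined before $\eps$ and $\lambda$. So the map $f$ is now fixed, independently of $V$. Since $f$ expands the planes of $\cK$ uniformly, for every admissible $g$ in a fixed $C^2$ neighborhood of $f$ the $g$-image of the same part of the disc contains a flat graph in $\{|w|\leq R/2\}$. Thus some iterate of $V$ contains such a graph. By Lemma~\ref{lem:blender}, $g^k(V)$ meets $V'$ for all large $k$. Hence $g$ is mixing.
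\end{proof}

\end{document}
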